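# The maximum size of a 3-chromatic intersecting hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Lovász proved in 1975 that the largest number $M(k)$ of edges in a 3-chromatic intersecting $k$-uniform hypergraph satisfies $\lfloor (e-1)k!\rfloor\le M(k)\le k^k$. We close this exponential gap by proving $M(k)\ge k^k\exp(-5k^{8/9}\log k)$ for large $k$. Thus $M(k)^{1/k}/k\to1$. We also improve the best upper bound: every intersecting $k$-uniform hypergraph with covering number $k$ has at most $k^k\exp(-c\sqrt{k\log\log k})$ edges.

## 1. Introduction

A *$k$-graph* is a finite family of $k$-sets, called edges. It is *intersecting* if every two edges meet. A *cover* is a set meeting every edge, and $\tau$ denotes the least size of a cover. Logarithms are natural.

For $k\ge2$, every intersecting $k$-graph is 3-colourable. It is therefore *3-chromatic* exactly when every red–blue colouring of its vertices has a monochromatic edge. Define

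- $M(k)$, the maximum size of a 3-chromatic intersecting $k$-graph;
- $m(k)$, the maximum size of an intersecting $k$-graph with $\tau=k$.

A cover of size less than $k$ and its complement form a proper 2-colouring, so $M(k)\le m(k)$. Erdős and Lovász [EL] proved
$$\lfloor (e-1)k!\rfloor\le M(k)\le m(k)\le k^k .$$

**Previous lower bounds.** Frankl, Ota and Tokushige [FOT] proved $m(k)\ge (k/2)^{k-1}$ and conjectured that $m(k)\le(ck)^k$ for some $c<1$. Frankl, Wang, Yang and Zhang [FWYZ] recently disproved this by showing
$$m(k)\ge k^k\exp(-50\sqrt{k\log k}).$$
This does not bound $M(k)$, because their hypergraph is 2-colourable: in their notation, colour the blocks $B_i$ red and everything else blue. To my knowledge, the best recorded lower bound for $M(k)$ is still that of Erdős and Lovász (see [Ch]), and it was open whether $M(k)\le (ck)^k$ for some $c<1$.

**Previous upper bounds.** After work of Tuza [Tu], Cherkashin [Ch], Arman and Retter [AR] and Frankl [Fr], Zakharov [Z] proved $m(k)\le k^k\exp(-k^{1/2+o(1)})$. The concluding remarks of [FWYZ] state that optimising his proof leaves a factor of order $\sqrt{\log k}$ between the two exponents. This corresponds to an upper bound $k^k\exp(-c\sqrt k)$.

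**New results.** The main theorem determines the exponential order of $M(k)$.

**Theorem 1.** For all sufficiently large $k$,
$$M(k)\ge k^k\exp(-5k^{8/9}\log k).$$
In particular, $\lim_{k\to\infty}M(k)^{1/k}/k=1$.

The second theorem improves the upper bound for both functions. It shows that $\sqrt k$ is not the order of $\log(k^k/m(k))$.

**Theorem 2.** For all sufficiently large $k$,
$$M(k)\le m(k)\le k^k\exp\bigl(-10^{-4}\sqrt{k\log\log k}\bigr).$$

**Method and credit.** One ingredient is shared with the construction of Lin, Frankl and Wu [LFW, Theorem 1.5] for two cross-intersecting families. It plays a family of disjoint sets against the family of their transversals, and completes the transversals with an apex vertex.

We place many such pairs inside one family. They have two useful properties. In any colouring, either one of the disjoint sets is red or some transversal is blue. Also, each of the disjoint sets meets each transversal in exactly one vertex. The first property forces chromatic number 3, and the second lets us control edge sizes exactly. Large disjoint blocks joined by a small connecting structure also appear in [FWYZ]. The new task is to make every minimal cover have the same size.

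For Theorem 2 we pass greedily to large links and trade their size against covers, as in [LFW, Lemmas 2.4 and 2.7]. We use spreadness [ALWZ] and peeling into spread pieces [KZ], here at about $\log\log k$ scales simultaneously. Steps 1 and 2 of Section 4 are versions of arguments of Frankl [Fr] and Zakharov [Z]. Step 2 of Section 5 uses the sampling idea of Clarkson [Cl] and Gärtner and Welzl [GW].

## 2. From weighted families to hypergraphs

A *transversal* of a collection of disjoint sets consists of exactly one element from each.

Let $\Omega$ be a finite set with an involution $x\mapsto x^*$ and positive integer weights $\omega(x)$. The weights of $x$ and $x^*$ may differ. The weight of a set is the sum of the weights of its elements. A two-element orbit $\{x,x^*\}$ is called a *pair*.

Two sets $S,S'\subseteq\Omega$ *clash* if $x\in S$ and $x^*\in S'$ for some $x$. For $U\subseteq\Omega$, put $U^\circ=\{x^*:x\notin U\}$. Then $U^{\circ\circ}=U$, and
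$$S\not\subseteq U\iff S\text{ clashes with }U^\circ. \tag{1}$$

**Lemma 3.** Suppose that $\Omega$ has $G$ pairs, each of total weight at most $h$. Let $\mathcal S$ be a family of subsets of weight $h\ge2$ such that

(a) every two members, not necessarily distinct, clash;

(b) for every $U\subseteq\Omega$, one of $U,U^\circ$ contains a member.

Then $M(h+G)$ is at least the number of members of $\mathcal S$ that consist only of fixed points of the involution.

*Proof.* Put $k=h+G$. We give each orbit its own vertices and define *representatives* of its elements.

For a fixed point $x$, take $2\omega(x)-1$ vertices. Any $\omega(x)$ of them represent $x$.

Number the pairs $1,\dots,G$. For pair number $e$, say $\{x,x^*\}$, take $\omega(x^*)+1$ disjoint rows of size $\omega(x)+1$. Any row represents $x$, and any transversal of the rows represents $x^*$. The union of a row and a transversal has size
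$$\omega(x)+\omega(x^*)+1\le h+1.$$
Fix one such union and enlarge it with new vertices to a set $W_e$ of size $k-e+1$. Every representative of $x$ or $x^*$ meets $W_e$.

Take all edges of the following two types.

* **Type I:** a set $W_e$ together with a transversal of $W_1,\dots,W_{e-1}$.
* **Type II:** for $S\in\mathcal S$, the union of one representative of each element of $S$, together with one vertex of $W_e$ for each pair $e$ disjoint from $S$.

In a type II edge, each pair contributes exactly one more vertex than the weight of its intersection with $S$. Hence all edges have size $k$.

Any two type I edges meet. Every type II edge meets every $W_e$, and therefore every type I edge. Any two type II edges meet by (a), since representatives of $x$ and $x^*$ always meet.

Now colour the vertices red and blue. If some $W_e$ is monochromatic, the first such set extends to a monochromatic type I edge. Suppose instead that every $W_e$ contains both colours. Let $U$ be the set of elements having a red representative. If $x\notin U$, then $x^*$ has a blue representative. So every element of $U^\circ$ has a blue representative, and (b) gives a monochromatic type II edge.

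Finally, distinct members consisting only of fixed points give distinct edges. ∎

## 3. Proof of Theorem 1

### Parameters

For large $k$, set
$$s=\lfloor k^{1/9}\rfloor,\qquad n=s^2,\qquad m=\binom n2+1,\qquad G=2m(m-1)+ms,\qquad h=k-G,$$
$$Q=(m+1)(s+1)+4(m-1),\qquad t=\lfloor h/Q\rfloor,$$
$$g=(s+1)t,\qquad w=2(n-1)t,\qquad \rho=h-g-nw.$$
Since $nw=4(m-1)t$, we have $tQ=mg+g+nw$. It follows that $\rho\ge mg$ and
$$k-mg\le G+Q+g+4mt\le(\tfrac92+o(1))k^{8/9}. \tag{2}$$
Here we used $G=(\frac12+o(1))k^{8/9}$, $Q+g=O(k^{5/9})$ and $mt\le k/(s+1)$. Note also that $w=2(s-1)g$.

### The weighted set

There are $m$ *blocks*, indexed by $[m]$. For each $a\in[m]$, fix a bijection
$$e_a:[m]\setminus\{a\}\to\binom{[n]}2 .$$
The set $\Omega$ consists of the following distinct elements.

**Rows.** Block $b$ has $g$ disjoint rows $K_{b,1},\dots,K_{b,g}$, each consisting of $\rho$ fixed points of weight 1. Inside each $K_{b,j}$, choose disjoint subsets $K_{b,j}^a$ of size $g-2t$, one for each $a\ne b$. This is possible because $\rho\ge mg$.

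**Apices.** Each block $a$ has a fixed point $\zeta_a$ of weight $g$. There is one further fixed point $y$, of weight $h-mg$.

**Connectors.** For $a\ne b$, $u\in e_a(b)$ and $v\in e_b(a)$, there is an element $c(a,u;b,v)$ of weight $t$, with
$$c(a,u;b,v)^*=c(b,v;a,u).$$
Let $L_{a,u}$ be the set of all connectors $c(a,u;\cdot,\cdot)$. It has $2(n-1)$ elements, so its weight is $w$. The sets $L_{a,u}$ are pairwise disjoint, as are their images $L_{a,u}^*$.

**Balancers.** For $a\in[m]$ and $i\in[s]$, there is a pair $\{z_{a,i},z_{a,i}^*\}$ with
$$\omega(z_{a,i})=w-(i-1)g,\qquad \omega(z_{a,i}^*)=g-it .$$

All weights are positive. There are exactly $G$ pairs, each of total weight at most $w+g\le h$.

### The family $\mathcal A$

A *pointer from $a$ to $b$* is either $\{\zeta_b\}$ or a transversal of $K_{b,1}^a,\dots,K_{b,g}^a$. In both cases it has weight $g$.

To form a member of $\mathcal A_a$, choose $\Delta\subseteq[n]$ with $|\Delta|\le s$, and take the union of

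* one row of block $a$, together with $\zeta_a$;
* the sets $L_{a,u}$ for all $u\notin\Delta$;
* the balancers $z_{a,1},\dots,z_{a,|\Delta|}$;
* one pointer from $a$ to each $b$ with $e_a(b)\subseteq\Delta$.

If $|\Delta|=i$, there are $\binom i2$ pointers. The total weight is therefore
$$\rho+g+(n-i)w+\Bigl(iw-\binom i2g\Bigr)+\binom i2g=h .$$
Put $\mathcal A=\bigcup_a\mathcal A_a$.

**Claim 1.** Every two members of $\mathcal A$ clash.

*Proof.* Members of $\mathcal A_a$ share the fixed point $\zeta_a$. Now let $A\in\mathcal A_a$ and $A'\in\mathcal A_b$, with $a\ne b$, be formed from $\Delta$ and $\Delta'$.

If $e_a(b)\subseteq\Delta$, then $A$ contains a pointer to $b$. This pointer shares a fixed point with $A'$, which contains both $\zeta_b$ and a row of block $b$. The case $e_b(a)\subseteq\Delta'$ is symmetric.

Otherwise, choose $u\in e_a(b)\setminus\Delta$ and $v\in e_b(a)\setminus\Delta'$. Then $c(a,u;b,v)\in A$ and $c(b,v;a,u)\in A'$. ∎

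### The sets that clash with all of $\mathcal A$

For $I\subseteq[n]$, an *$a$-marking of $I$* is a transversal of the sets $L_{a,u}^*$, $u\in I$. Its weight is $|I|t$. An *$a$-stopper* is a set of one of five types:

1. the set $\{\zeta_a\}$;
2. a transversal of the rows of block $a$;
3. an $a$-marking of an $(s+1)$-set;
4. an $a$-marking of an $i$-set together with $z_{a,i}^*$, for some $i\in[s]$;
5. an $a$-marking of $e_a(b)$ together with $K_{b,j}^a$, for some $b\ne a$ and $j\in[g]$.

A stopper of type 5 is said to *rely on $b$*. Every stopper has weight exactly $g$.

Let $\mathcal B$ consist of all unions $C_1\cup\dots\cup C_m$ in which each $C_a$ is an $a$-stopper and
$$\text{if $C_a$ relies on $b$, then }C_b=\{\zeta_b\}. \tag{3}$$

**Claim 2.** Every member of $\mathcal B$ has weight $mg$.

*Proof.* Stoppers of different blocks use different apices, balancers and connectors. They also use disjoint sets $K_{b,j}^a$. The only possible overlap is thus between a $b$-stopper of type 2 and a stopper relying on $b$. Condition (3) excludes this. ∎

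**Claim 3.** A set clashes with every member of $\mathcal A$ if and only if it contains a member of $\mathcal B$.

*Proof.* Let $B=\bigcup_aC_a\in\mathcal B$, and let $A\in\mathcal A_a$ be formed from $\Delta$. If $C_a$ has type 1 or 2, it shares a fixed point with $A$. Otherwise $C_a$ contains an $a$-marking of some set $I$. This marking clashes with $A$ unless $I\subseteq\Delta$, so assume $I\subseteq\Delta$.

* Type 3 is then impossible, as $|\Delta|\le s$.
* In type 4, we have $i\le|\Delta|$. Hence $z_{a,i}\in A$ and $z_{a,i}^*\in B$.
* In type 5, $A$ contains a pointer from $a$ to $b$. By (3), $B$ contains both $\zeta_b$ and $K_{b,j}^a$, so it meets this pointer.

Thus $B$ clashes with $A$.

Conversely, suppose that $C$ clashes with every member of $\mathcal A$. Whenever $\zeta_a\in C$, choose $C_a=\{\zeta_a\}$. For any other $a$, it suffices to find in $C$ an $a$-stopper of type 2, 3 or 4, or one of type 5 relying on some $b$ with $\zeta_b\in C$.

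Suppose there is none, and put $\Delta=\{u:C\cap L_{a,u}^*\ne\emptyset\}$. The absence of these four types gives, respectively:

* some row of block $a$ misses $C$;
* $|\Delta|\le s$;
* $z_{a,i}^*\notin C$ for all $i\le|\Delta|$;
* if $e_a(b)\subseteq\Delta$, then either $\zeta_b\notin C$ or every $K_{b,j}^a$ has an element outside $C$. In both cases some pointer from $a$ to $b$ misses $C$.

Since also $\zeta_a\notin C$, these choices give a member of $\mathcal A_a$ that does not clash with $C$. This is a contradiction. ∎

### Completing the proof

Let
$$\mathcal S=\mathcal A\cup\{B\cup\{y\}:B\in\mathcal B\}.$$
Every member has weight $h$. Condition (a) of Lemma 3 follows from Claims 1 and 3 and the common fixed point $y$.

For (b), suppose that neither $U$ nor $U^\circ$ contains a member of $\mathcal A$. By (1), both sets clash with every member of $\mathcal A$. By Claim 3, both contain a member of $\mathcal B$. One of them also contains $y$, which proves (b).

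Choosing every stopper of type 2 gives $\rho^{mg}$ members of $\mathcal S$ consisting only of fixed points. With $v=mg$, Lemma 3 yields $M(k)\ge\rho^v\ge v^v$. By (2),
$$\log(k^k/v^v)\le(k-v)(1+\log k)\le5k^{8/9}\log k$$
for large $k$. Together with $M(k)\le k^k$, this proves Theorem 1. ∎

## 4. Large families have disjoint cores

The notation of Sections 2 and 3 is no longer in use.

Write $\mathcal H(S)=\{H\setminus S:S\subseteq H\in\mathcal H\}$. A nonempty family is *$\kappa$-spread* if a uniformly random member contains each given set $Y$ with probability at most $\kappa^{-|Y|}$.

Suppose that $\mathcal H(S_0)\ne\emptyset$ and that $S$ maximises $\kappa^{|S|}|\mathcal H(S)|$ among supersets of $S_0$. Maximality immediately gives
$$\mathcal H(S)\text{ is $\kappa$-spread},\qquad |\mathcal H(S)|\ge\kappa^{-|S\setminus S_0|}|\mathcal H(S_0)|. \tag{4}$$

**Proposition 4.** Let $1\le D\le10^{-5}k$ and $r=\lfloor240D\rfloor$. Let $\mathcal F$ be an intersecting $k$-graph with $\tau(\mathcal F)=k$ and $|\mathcal F|\ge k^ke^{-D}$. Then there are $\mathcal A\subseteq\mathcal F$ with $\tau(\mathcal A)\ge k/2$ and pairwise disjoint $(k-r)$-sets $K_1,\dots,K_N$, with $N\le2k$, such that every edge of $\mathcal A$ contains some $K_j$.

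*Proof.* If $|S|<k$, some edge $F$ misses $S$, and so $|\mathcal F(S)|\le\sum_{x\in F}|\mathcal F(S\cup\{x\})|$. Iterating gives the standard bound $|\mathcal F(S)|\le k^{k-|S|}$.

Put $\eta=2D/k$ and $\kappa=ke^{-\eta}$. Choose $S$ to maximise $\kappa^{|S|}|\mathcal F(S)|$. Then
$$k^ke^{-D}\le\kappa^{|S|}|\mathcal F(S)|\le k^ke^{-\eta|S|},$$
so $|S|\le k/2$. Let $\mathcal A$ consist of the edges missing $S$. Then $\tau(\mathcal A)\ge k/2$.

Let $T$ be a uniformly random member of $\mathcal F(S)$. It always covers $\mathcal A$. By (4), for every set $Y$ and every $A\in\mathcal A$,
$$\Pr(Y\subseteq T)\le\kappa^{-|Y|},\qquad \mathbb E\bigl(|T\cap A|-1\bigr)\le e^\eta-1\le2\eta. \tag{5}$$

**Step 1: clusters.** Let $A,B\in\mathcal A$ with $|A\cap B|=xk$. Either $T$ meets $A\cap B$, or it meets both $A\setminus B$ and $B\setminus A$. Hence
$$1\le e^{2\eta}\bigl(x+(1-x)^2\bigr),$$
which gives $x(1-x)\le2\eta$. Therefore $x\le3\eta$ or $x\ge1-3\eta$. It follows that $|A\setminus B|\le3\eta k$ defines an equivalence relation on $\mathcal A$. Call its classes *clusters*.

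**Step 2: each cluster has a large intersection.** Let $K$ be the intersection of a cluster, let $A$ be one of its edges, and write $|K|=(1-u)k$. For each $x\in A\setminus K$, choose an edge $B_x$ of the cluster that misses $x$.

Either $T$ meets $K$, or $|T\cap A|\ge2$, or $T$ contains some $x\in A\setminus K$ together with a vertex of $B_x\setminus A$. By (5),
$$1\le(1-u)e^\eta+(e^\eta-1)+3\eta e^{2\eta}.$$
Thus $u\le6\eta$.

**Step 3: different clusters are almost disjoint.** We claim that edges $A_1,\dots,A_n$ from distinct clusters satisfy
$$\delta:=n-\frac1k\Bigl|\bigcup_jA_j\Bigr|\le110\eta n. \tag{6}$$
Take a counterexample with $n$ minimal. Removing one edge and using Step 1 gives $\delta\le113\eta n$.

Let $W$ be the set of vertices lying in at least two of the $A_j$. Then $|W|\le\delta k$ and $\sum_j|A_j\cap W|\le2\delta k$. The number $b$ of edges with $|A_j\cap W|>k/2$ therefore satisfies $b\le4\delta<n$. List these edges first, and put
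$$B_j=A_j\setminus\bigcup_{i<j}A_i,\qquad |B_j|=(1-u_j)k .$$
We have $\sum_ju_j=\delta$. Minimality gives $\sum_{j\le b}u_j\le110\eta b\le\delta/2$. Consequently,
$$\sum_{j>b}u_j\ge\delta/2,\qquad u_j\le1/2\quad(j>b). \tag{7}$$

Let $J=\{j:T\cap(A_j\setminus B_j)=\emptyset\}$. For $j\in J$, let $x_j$ be the first vertex of the nonempty set $T\cap B_j$, in some fixed order. Define
$$E=(T\cap W)\setminus\{x_j:j\in J\},\qquad Y=E\cup\{x_j:j\in J\}.$$
For every $j$ we have $|E\cap B_j|\le|T\cap A_j|-1$. Hence $\mathbb E|E|\le2\eta n$ and $\mathbb E|Y|\le2n$. Also, for $j>b$,
$$\Pr(j\in J)\ge1-u_je^\eta\ge1/3.$$

Let $p$ be the law of $Y$. Since $Y\subseteq T$, we have $p(Y)\le\kappa^{-|Y|}$.

We compare $p$ with the law $q$ of a set built in stages $j=1,\dots,n$. At stage $j$, if the current set misses $A_j$ and $B_j\ne\emptyset$, add a uniformly random vertex of $B_j$. Then, in every case, add each vertex of $B_j\cap W$ independently with probability $1/(24k)$.

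Because $A_j\setminus B_j\subseteq W$ and $Y\cap W=T\cap W$, this process produces $Y$ if it picks the vertices $x_j$ and its independent trials succeed exactly on $E$. Moreover, $(1-\frac1{24k})^{|W|}\ge e^{-\delta/12}$. So
$$q(Y)\ge e^{-\delta/12}(24k)^{-|E|}\prod_{j\in J}\frac1{(1-u_j)k}.$$
Relative entropy is nonnegative. Using $|Y|=|E|+|J|$ and (7), we obtain
$$
\begin{aligned}
0\le\mathbb E\log\frac{p(Y)}{q(Y)}
&\le\eta\,\mathbb E|Y|+(\log24)\,\mathbb E|E|+\frac\delta{12}-\sum_ju_j\Pr(j\in J)\\
&\le2(1+\log24)\eta n-\frac\delta{12}.
\end{aligned}
$$
This gives $\delta<101\eta n$, a contradiction. Thus (6) holds.

**Step 4: the cores.** Choose one edge from each cluster. By (6) and Hall's theorem, these edges have pairwise disjoint subsets of size $\lfloor(1-110\eta)k\rfloor$. Intersect each subset with the intersection of its cluster. By Step 2, at least $k-116\eta k-1\ge k-r$ vertices remain. Shrinking these sets gives $K_1,\dots,K_N$.

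By (5), $T$ meets each $K_j$ with probability at least $1-r/\kappa\ge1/2$. Since $|T|\le k$, we get $N\le2k$. ∎

## 5. Proof of Theorem 2

A *$p$-random set* contains each vertex independently with probability $p$.

We use the following standard consequence of Talagrand's convex distance inequality [Ta]. Let $\mathcal U,\mathcal V$ be events in a finite product probability space. Suppose that each $x\in\mathcal U$ has a set of at most $r$ coordinates on which it differs from every $y\in\mathcal V$ in at least $d$ places. Then
$$\Pr(\mathcal U)\Pr(\mathcal V)\le e^{-d^2/(4r)}. \tag{8}$$

**Lemma 5.** Let $0<\gamma\le1/128$, and let $\mathcal H$ be a $\gamma^{-8}$-spread family of sets of size at most $r$. Let $X$ be $\gamma^2$-random. With probability at least $1-e^{-r/\gamma}$, some $H\in\mathcal H$ satisfies $|H\setminus X|\le\gamma r$.

*Proof.* Let $X'$ be $p$-random, where $p=8\gamma^6$, and put
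$$\xi=\frac1{|\mathcal H|}\sum_{H\in\mathcal H}p^{-|H|}\mathbf 1_{H\subseteq X'}.$$
Then $\mathbb E\xi=1$. For independent uniform $H,H'\in\mathcal H$,
$$\mathbb E\xi^2=\mathbb E\,p^{-|H\cap H'|}\le\mathbb E_H\sum_{Y\subseteq H}(\gamma^8/p)^{|Y|}\le e^{\gamma^2r/8}.$$
By Cauchy–Schwarz, $X'$ contains a member with probability at least $e^{-\gamma^2r/8}$. Apply (8) with $d=\gamma r$. It shows that the probability that every member has more than $\gamma r$ vertices outside $X'$ is at most $e^{-\gamma^2r/8}$.

We can couple $X$ to contain $\lfloor\gamma^{-4}/8\rfloor\ge\gamma^{-4}/16$ independent copies of $X'$. The failure probability for $X$ is therefore at most $e^{-r/(128\gamma^2)}\le e^{-r/\gamma}$. ∎

Suppose that Theorem 2 fails for a large $k$. Apply Proposition 4 with $D=10^{-4}\sqrt{k\log\log k}$, so that
$$r=\lfloor0.024\sqrt{k\log\log k}\rfloor .$$
Each $A\in\mathcal A$ contains a unique *core* $K_j$. Its *petal* is the $r$-set $P(A)=A\setminus K_j$. We will find a cover of $\mathcal A$ with fewer than $k/2$ vertices.

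Set
$$\ell=\lfloor\tfrac12\log\log k\rfloor,\qquad \gamma_i=\exp(-2^i\sqrt{\log k})\quad(1\le i\le\ell).$$
Uniformly in $i$, we have $\gamma_i\ge k^{-o(1)}$, and $\gamma_i$ is smaller than any fixed power of $1/\log k$.

**Step 1: few kernels.** Let $\mathcal H$ be any nonempty family of petals. Starting from $Z_0=\emptyset$, choose $Z_i\supseteq Z_{i-1}$ to maximise $\gamma_i^{-8|Z_i|}|\mathcal H(Z_i)|$. By (4), $\mathcal H(Z_i)$ is $\gamma_i^{-8}$-spread, and
$$|\mathcal H(Z_i)|\ge\gamma_i^{8\sigma_i}|\mathcal H|,\qquad\text{where }\ \sigma_i=\sum_{h\le i}2^{h-i}|Z_h\setminus Z_{h-1}|.$$
Since $\sum_i\sigma_i\le2|Z_\ell|\le2r$, some $i$ has $\sigma_i\le2r/\ell$. Record this $Z_i$ as a *kernel of level $i$*, together with its spread family $\mathcal H(Z_i)$. Then delete all petals containing it. This deletes at least a $\gamma_i^{16r/\ell}$ fraction of $\mathcal H$.

For each core, apply this procedure repeatedly to the petals of its edges until none remain. Every petal then contains a kernel belonging to its own core. There are at most $2k$ cores and at most $k^k$ edges. Hence the number of kernels of level $i$ is at most
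$$2k(1+k\log k)\gamma_i^{-16r/\ell}\le\gamma_i^{-17r/\ell}. \tag{9}$$

Let $X_1,\dots,X_\ell$ be independent, with $X_i$ being $\gamma_i^2$-random. By Lemma 5, (9) and a union bound, the following holds with probability $1-o(1)$.

> **(A)** For every kernel $Z$ of level $i$ belonging to $K_j$, some edge $A$ with core $K_j$ satisfies $|P(A)\setminus(Z\cup X_i)|\le\gamma_ir$.

**Step 2: a random edge that rarely uses any given vertex of $X_i$.** For a distribution $\mu$ on $\mathcal A$, write $b_\mu(v)=\Pr_{A\sim\mu}(v\in P(A))$. Let $\mathcal M$ be the compact convex set of distributions under which each core has probability at most $8/k$ and $b_\mu(v)\le8r/k$ for all $v$.

We first show that
$$\text{if $|B|\le k/4$, then some $\mu\in\mathcal M$ has $b_\mu=0$ on $B$.} \tag{10}$$
Choose $\lceil k/8\rceil$ edges successively. Each new edge must avoid $B$, one vertex of each previously used core, and every vertex already lying in $r$ chosen petals. Fewer than $k/4+k/8+k/8\le\tau(\mathcal A)$ vertices are forbidden, so this is possible. The uniform distribution on the chosen edges proves (10).

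We claim that the following also holds with probability $1-o(1)$.

> **(B)** Some $\mu\in\mathcal M$ satisfies $b_\mu(v)\le2\gamma_i/r$ for all $i$ and all $v\in X_i$.

Write $x_+=\max(x,0)$. For a set $\Xi$ of pairs $(i,v)$, define
$$\Phi_\Xi(\mu)=\Bigl(\frac{\gamma_\ell}r\Bigr)^2\sum_A\mu(A)^2+\sum_{(i,v)\in\Xi}\Bigl(b_\mu(v)-\frac{\gamma_i}r\Bigr)_+^2 .$$
This function is continuously differentiable and strictly convex. Let $\mu_\Xi$ be its unique minimiser on $\mathcal M$. Call $(i,v)$ *high for $\Xi$* if $b_{\mu_\Xi}(v)>\gamma_i/r$. Since $\sum_vb_\mu(v)=r$, at most $r^2/\gamma_i$ pairs of level $i$ are high.

Adding to $\Xi$ a pair that is not high leaves the minimiser unchanged. Thus a pair $f\in\Xi$ that is high for $\Xi$ is also high for $\Xi\setminus\{f\}$.

Now take the random set $\Xi=\{(i,v):v\in X_i\}$, and let $\Xi'$ consist of its high members. For $f=(i,v)$, independence gives
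$$\Pr(f\in\Xi')\le\gamma_i^2\Pr(f\text{ is high for }\Xi\setminus\{f\})\le\frac{\gamma_i^2}{1-\gamma_i^2}\Pr(f\text{ is high for }\Xi).$$
Summing yields $\mathbb E|\Xi'|\le2r^2\sum_i\gamma_i=o(k)$. So $|\Xi'|\le k/4$ with probability $1-o(1)$.

The functions $\Phi_\Xi$ and $\Phi_{\Xi'}$ have the same value and gradient at $\mu_\Xi$. By convexity, $\mu_\Xi$ also minimises $\Phi_{\Xi'}$ on $\mathcal M$. When $|\Xi'|\le k/4$, (10) shows that this minimum is at most $(\gamma_\ell/r)^2$. Hence, for every $v\in X_i$,
$$b_{\mu_\Xi}(v)\le\frac{\gamma_i+\gamma_\ell}r\le\frac{2\gamma_i}r .$$
This proves (B).

**Step 3: a small cover.** Fix $X_1,\dots,X_\ell$ and $\mu$ satisfying (A) and (B), and let $A'\sim\mu$. Call a core *popular* if $A'$ meets it with probability greater than $8(r+1)/k$. Every edge meets at most $r+1$ cores, so at most $k/8$ cores are popular.

Let $Z$ be a kernel of level $i$ belonging to an unpopular core $K_j$. Take $A$ as in (A). The edges $A$ and $A'$ meet. So, if $P(A')$ misses $Z$, one of the following events occurs.

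* $A'$ meets $K_j$. This has probability at most $8(r+1)/k$.
* The core of $A'$ meets $P(A)$. This has probability at most $8r/k$.
* $P(A')$ meets $P(A)\setminus Z$. By (A) and (B), this has probability at most $r\cdot2\gamma_i/r+\gamma_ir\cdot8r/k$.

For large $k$, these bounds give
$$\Pr\bigl(P(A')\cap Z=\emptyset\bigr)\le\gamma_i^{1/2}.$$

Sample $t=\lceil36r/\ell\rceil$ independent edges from $\mu$. By (9), the expected number of kernels of unpopular cores missed by all $t$ petals is at most
$$\sum_i\gamma_i^{\,t/2-17r/\ell}\le\sum_i\gamma_i^{\,r/\ell}<1 .$$
Hence some $t$ petals together meet all these kernels. Adding one vertex from each popular core gives a cover of $\mathcal A$ of size at most
$$\frac k8+rt=\Bigl(\frac18+72\cdot0.024^2+o(1)\Bigr)k<\frac k2 .$$
This contradicts $\tau(\mathcal A)\ge k/2$ and proves Theorem 2. ∎

## 6. What remains open

The exponential order of $M(k)$ is settled, but the second-order terms are not. Theorems 1 and 2, together with [FWYZ], give for large $k$
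$$10^{-4}\sqrt{k\log\log k}\le\log\frac{k^k}{M(k)}\le5k^{8/9}\log k,$$
$$10^{-4}\sqrt{k\log\log k}\le\log\frac{k^k}{m(k)}\le50\sqrt{k\log k}.$$
I have not optimised the exponent $8/9$, and I do not know whether it can be replaced by $1/2+o(1)$.
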